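\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\twopi}[1]{\frac{ #1 }{2\pi i}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{Singular Elliptic Genus of Normal Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We define the singular elliptic genus of a $\Q$-Gorenstein projective threefold with arbitrary normal singularities. When the threefold is $\Q$-factorial, we prove that the Borisov--Libgober formula computes it on every projective log resolution with no discrepancy $-1$. In general the same holds under a mild numerical condition on the resolution. We also show that, without any condition on the resolutions, the McKay correspondence for these formulas fails in dimension three.
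\end{abstract}
\maketitle

\section{Introduction}
Several invariants of manifolds extend to singular varieties by a formula on a resolution, the model case being Batyrev's stringy $E$-function \cite{B}. Let $f:X\rightarrow Z$ be a log resolution of a $\Q$-Gorenstein projective variety, and write $K_X=f^*K_Z+\sum(a_k-1)B_k$. Thus the $a_k$ are \emph{log} discrepancies. The singular elliptic genus of Borisov and Libgober \cite{BLSing} and Chin-Lung Wang \cite{CLW} is
\begin{align}\label{BL}
Ell(X;a)=\int_X\prod_{j}\frac{x_j\vartheta(\twopi{x_j}-z)}{\vartheta(\twopi{x_j})}
\prod_{k}\frac{\vartheta(\twopi{B_k}-a_kz)\vartheta(z)}{\vartheta(\twopi{B_k}-z)\vartheta(a_kz)},
\end{align}
where the $x_j$ are the Chern roots of $X$ and $\vartheta(t)=\vartheta(t,\tau)$ is the odd Jacobi theta function. If $Z$ is log-terminal, that is, if all $a_k>0$, this does not depend on $X$.

The formula makes sense as soon as all $a_k\neq0$. We then call $X$ \emph{non-resonant}. Do two non-resonant resolutions give the same value? Weak factorization does not decide this, because the intermediate varieties may be resonant. The difficulty appears in \cite{BLSing}, and for stringy invariants it is Question (I) of Veys \cite{VZeta}.

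For surfaces the answer is yes, by Veys \cite{VSurf} for the $E$-function and by Waelder \cite{W1} for the elliptic genus. Waelder also proved a McKay correspondence in this setting \cite{W2}. In higher dimension, Veys \cite[\S5]{VZeta} showed that the stringy invariants agree for resolutions which factor through the blow-up of the singular locus. Such resolutions have a perturbation of the $a_k$ in common, which two arbitrary resolutions need not have.

This paper treats dimension three. We define $Ell(Z)$ for every $\Q$-Gorenstein normal projective threefold, and for pairs. Theorem \ref{main} shows that (\ref{BL}) equals $Ell(Z)$ on every non-resonant projective log resolution which is \emph{semipolarized} in the sense of Definition \ref{semi}. This covers all projective resolutions when $Z$ is $\Q$-factorial. For arbitrary $Z$ it covers all resolutions obtained by blowing up centers over the singular locus, as in Hironaka's theorem, as well as those considered by Veys. It also contains the statement for surfaces.

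The theorem applies equally to divisorial log terminal (dlt) models, and in this generality its hypothesis cannot be dropped. Theorem \ref{counter} gives a threefold with one singular point and two non-resonant models, one smooth and one with only transversal $A_1$ singularities, whose elliptic genera differ. Consequently the McKay correspondence, stated for arbitrary non-resonant log resolutions, is false in dimension three. We do not settle the remaining case of a \emph{smooth} resolution, not semipolarized, of a threefold which is not $\Q$-factorial.

The proof replaces weak factorization by the minimal model program, and uses a different perturbation at each step. On a three-dimensional dlt model the perturbed genus may have poles, but we show that each of them involves only one variable. The constant term is therefore the same for all perturbations. The use of log minimal models to define invariants is due to Veys \cite{VZeta}. Perturbations of degree zero on given curves are Waelder's null-perturbations \cite{W2}. Our treatment of extremal rays is modeled on that of de Fernex, Koll\'ar and Xu \cite{dFKX}.

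\section{Preliminaries}
All varieties are projective over $\C$. We fix $\tau$ in the upper half plane and, except when we let $z\to0$, we fix $z\notin\Q+\Q\tau$. The zeros of $\vartheta$ form the lattice $\Z+\Z\tau$, so $\vartheta(bz)\neq0$ for rational $b\neq 0$. We write $\CT$ for the constant term of a Laurent series in $\varepsilon$.

\subsection{The Elliptic Genus}
Let $Y$ be smooth and let $\sum E_k$ have simple normal crossings. For complex numbers $b_k$, formula (\ref{BL}) defines a meromorphic function $Ell(Y;b)$ of $b$. Let $\pi:Y'\rightarrow Y$ be a log resolution of this pair, and define $b'$ by
$$K_{Y'}+\sum(1-b'_l)E'_l=\pi^*\Big(K_Y+\sum(1-b_k)E_k\Big).$$
Then
\begin{align}\label{change}
Ell(Y';b')=Ell(Y;b).
\end{align}
For positive rational $b_k$ this is the change of variable formula of \cite{BLSing,CLW}. Hence it is an identity of meromorphic functions of $b$.

Rescaling the cohomology classes in (\ref{BL}) by $z$ shows that, as $z\to0$,
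\begin{align}\label{euler}
Ell(Y;b)\longrightarrow\int_Y c(Y)\prod_k\frac{b_k+E_k}{b_k(1+E_k)}=\sum_J\frac{e(E_J^o)}{\prod_{k\in J}b_k},
\end{align}
locally uniformly on the set where all $b_k\neq0$. Here $e$ is the Euler number and $E_J^o$ is the set of points lying on exactly those $E_k$ with $k\in J$.

\subsection{The McKay correspondence}\label{mckay}
Let a finite group $G$ act effectively on $Y$, preserving $\sum E_k$ and the $b_k$. The pair is \emph{$G$-normal} if the stabilizer of each point preserves each component through that point. Its orbifold elliptic genus \cite[Definition 3.2]{BL} is a finite sum
\begin{align}\label{orb}
Ell_{orb}(Y,G;b)=\sum_{gh=hg}\ \sum_{V\subset Y^{g,h}}\int_V\kappa_{V}^{g,h}\prod_k\eta_k .
\end{align}
Here $V$ runs over the components of the common fixed locus of $g$ and $h$, the class $\kappa_V^{g,h}$ does not depend on $b$, and
$$\eta_k=\frac{\vartheta(\twopi{E_k}+\lambda_k(g)-\lambda_k(h)\tau-b_kz)\,\vartheta(z)}
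{\vartheta(\twopi{E_k}+\lambda_k(g)-\lambda_k(h)\tau-z)\,\vartheta(b_kz)}\,e^{2\pi i(b_k-1)\lambda_k(h)z}.$$
The numbers $\lambda_k(g),\lambda_k(h)$ are rational, and they vanish unless $V\subset E_k$.

Suppose that the $b_k$ are positive and rational. By \cite[Theorem 5.3]{BL}, the sum (\ref{orb}) equals the singular elliptic genus of the Kawamata log-terminal pair on $Y/G$ whose log canonical divisor pulls back to $K_Y+\sum(1-b_k)E_k$.

\subsection{Definitions from singularity theory}
Let $Z$ be a normal threefold. We say that a $\Q$-divisor on $Z$ \emph{has a pull-back} if it is the push-forward of a $\Q$-divisor on a resolution which is numerically trivial over $Z$. Every $\Q$-Cartier divisor has one. By the negativity lemma \cite[3.39]{KM}, the pull-back is unique and descends to every $\Q$-factorial variety mapping birationally to $Z$. By the same lemma, the pull-back of an effective divisor is effective, and its support is the full preimage.

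Throughout, $\Delta$ is a $\Q$-divisor on $Z$ and $P$ is the sum of its components with coefficient $>-1$. We assume that $K_Z-\Delta$ and $P$ have pull-backs. This holds if $Z$ is $\Q$-Gorenstein and $\Delta=0$, and it holds for every $\Delta$ if $Z$ is $\Q$-factorial. For a prime divisor $E$ over $Z$, let $a(E)$ be its log discrepancy with respect to $K_Z-\Delta$.

Given a birational morphism $f:X\rightarrow Z$, let $B=B_X=\sum_{i=1}^nB_i$ be the sum of the exceptional prime divisors and the proper transforms of the components of $\Delta$. We call $X$ a \emph{model} if it is $\Q$-factorial and $(X,B)$ is dlt. It is a \emph{log resolution} if $X$ is smooth and $B$ has simple normal crossings. Put $a_i=a(B_i)$ and $A=\sum a_iB_i$, so that $A\equiv K_X+B$ over $Z$. A model is \emph{non-resonant} if all $a_i\neq0$, and \emph{minimal} if $A$ is $f$-nef.

Let $\nu_X(E)\geq 0$ be the log discrepancy of $E$ with respect to $K_X+B$. Then
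\begin{align}\label{disc}
a(E)=\nu_X(E)+\sum_i a_i\ord_EB_i .
\end{align}
The centers of the divisors with $\nu_X(E)=0$ are exactly the \emph{strata} of $B$, that is, the components of intersections of the $B_i$. The strata are normal, the pair has simple normal crossings at their generic points, and an intersection of strata is a union of strata \cite[4.16, 4.20]{K}. In particular, if $a(E)\leq0$ then $\ord_EB>0$.

Starting from any model, we may run the $(K_X+B)$-minimal model program over $Z$, with any choice of extremal rays. Each step produces a model \cite[3.36, 3.37, 3.44]{KM}, and the program ends with a minimal model \cite{Sh}.

\section{Singular Elliptic Genus}
\subsection{Definitions and Notation}
The function $\nu_X$ is the same for all minimal models $X$. Indeed, let $p:Y\rightarrow X$ and $p':Y\rightarrow X'$ be a common log resolution of two of them, and write
$$K_Y+B_Y=p^*(K_X+B_X)+R=p'^*(K_{X'}+B_{X'})+R'.$$
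The divisors $R$ and $R'$ are effective, and exceptional for $p$ and $p'$ respectively. Since $R-R'$ is $p$-nef, the negativity lemma gives $R'\geq R$. By symmetry $R=R'$. We denote the common function by $\nu$.

Let $\Sigma\subset Z$ be the closure of the set of points where the pair is purely log-canonical, that is, log-canonical but not Kawamata log-terminal. Let $\mathcal{I}$ be its ideal sheaf, and put
$$w(E)=\nu(E)-a(E)+\ord_EP+\ord_E\mathcal{I}.$$

\begin{lem}\label{positive}
If $a(E)\leq0$, then $w(E)>0$. If a non-resonant model exists, then $\Sigma=\emptyset$.
\end{lem}
\begin{proof}
The first claim is clear unless $a(E)=\nu(E)=0$ and the center $c\subset Z$ of $E$ is not contained in $P$. In that case take a minimal model. Over $Z\setminus P$ the nef divisor $A$ has push-forward $\leq0$. By the negativity lemma, $A\leq0$ there, and each fiber either lies in the support of $A$ or misses it. By (\ref{disc}) we have $\ord_EA=0$, so $A$ vanishes over a neighborhood of the generic point of $c$. The pair is therefore log-canonical there. As $a(E)=0$, we get $c\subset\Sigma$, and so $\ord_E\mathcal I>0$.

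On a non-resonant model, all components lying over the log-canonical locus have $a_i>0$. By (\ref{disc}), the pair is Kawamata log-terminal on that locus.
\end{proof}

\begin{defn}\label{Def}
Let $Y$ be a log resolution which dominates a minimal model, and on which $\mathcal{I}$ becomes invertible. We define
$$Ell(Z,\Delta)=\CT\, Ell(Y;a+\varepsilon w),$$
where each component $E$ of $B_Y$ is given the number $a(E)+\varepsilon w(E)$.
\end{defn}
By Lemma \ref{positive} these numbers are nonzero for small $\varepsilon\neq0$. The function $w$ is the order function of a $\Q$-divisor supported on $B_Y$. Hence (\ref{change}), applied to a common resolution, shows that $Ell(Z,\Delta)$ does not depend on $Y$.

A given resolution need not dominate any minimal model, and the resolutions that do may all be resonant. Our task is to compare Definition \ref{Def} with (\ref{BL}) nevertheless.

\begin{defn}\label{semi}
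A model $f:X\rightarrow Z$ is \emph{semipolarized} if there is an $f$-nef $\Q$-divisor $N=\sum c_iB_i$ such that $c_i<0$ whenever $a_i<0$.
\end{defn}

\begin{rmk}\label{examples}\rm
A model is semipolarized in each of the following cases.
\begin{enumerate}
\item There is an effective divisor $F$ supported on $B$ with $-F$ ample over $Z$. Take $N=-F-tB$ with $t>0$ small. This applies to any composition of blow-ups whose centers lie over a subset of codimension at least $2$ in $Z$.
\item $Z$ is $\Q$-factorial. Then (1) always holds \cite[2.62]{KM}.
\item $\Delta=0$, and some ideal sheaf cosupported on the singular locus of $Z$ becomes an invertible sheaf $\OO(-F)$ on $X$. Take $N=-F$.
\item $K_X$ is $f$-nef. Take $N=\sum(a_i-1)B_i$.
\end{enumerate}
\end{rmk}

\subsection{The elliptic genus of a dlt model}
Let $X$ be a model and $Y\rightarrow X$ a log resolution. For $b\in\C^n$ put $b(E)=\nu_X(E)+\sum b_i\ord_EB_i$, and let
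$$F_X(b)=Ell\big(Y;(b(E))_{E\subset B_Y}\big).$$
By (\ref{change}), this meromorphic function of $b$ does not depend on $Y$. Each component $E$ of $B_Y$ with $a(E)=0$ gives a possible polar hyperplane through the point $b=a$. The next proposition controls these poles. It is the main place where we use that the dimension is three.

\begin{prop}\label{separate}
There is a decomposition into meromorphic functions
$$F_X(b)=F_0(b_1,\ldots,b_n)+\sum_{i=1}^nF_i(b_i),$$
where $F_0$ is holomorphic at every point of $(\Q\setminus\{0\})^n$, and each $F_i$ with $i\geq1$ is holomorphic at every positive rational number.
\end{prop}
\begin{proof}
Let $T=\bigcup_{i\neq j}B_i\cap B_j$. This is a union of one-dimensional strata. Hence $(X,B)$ has simple normal crossings along $T$ outside a finite set $T_0$, and each point of $T_0$ lies on exactly two components of $B$.

We use a variant of Kawamata's covering trick. Choose $r>0$ with all $rB_i$ Cartier, and a very ample divisor $H$ with all $H+rB_i$ very ample. Take general members $H_i\in|H|$ and $H_i'\in|H+rB_i|$, and rational functions $g_i$ with divisors $rB_i+H_i-H_i'$. These $2n$ auxiliary divisors miss $T_0$, and no point of $T$ lies on two of them. Let $\psi:\wt X\rightarrow X$ be the normalization of $X$ in the field generated by the $g_i^{1/r}$, and let $G$ be the Galois group. Let $\wt D$ be the reduced preimage of $B+\sum(H_i+H_i')$.

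CLAIM: Along $\psi^{-1}(T)$, the variety $\wt X$ is smooth and $\wt D$ has simple normal crossings.

Near a point of $T\setminus T_0$, the divisor $B+\sum(H_i+H_i')$ has simple normal crossings and at most one auxiliary divisor is present. Up to an \'etale map, $\psi$ extracts at most an $r$-th root of the equation of that divisor. So the claim holds there.

Now let $\tilde x$ lie over $x\in T_0\cap B_1\cap B_2$, and work near $\tilde x$. The map $\psi$ is \'etale over the smooth locus of $X$. The reduced divisors $\wt B_i=\psi^{-1}(B_i)$ are Cartier, with equations $g_i^{1/r}$. Log discrepancies are multiplied by ramification indices \cite[proof of 5.20]{KM}, so $(\wt X,\wt B_1+\wt B_2)$ is dlt and its strata map onto strata of $B$. In particular $\psi$ is \'etale at their generic points, and $\tilde x$ is not a stratum. It follows that each of $\wt B_1$, $\wt B_2$ and $\wt B_1\cap\wt B_2$ has just one component through $\tilde x$. Thus $\wt B_1$ is a normal surface, and $\wt B_1\cap \wt B_2$ with its reduced structure is a smooth curve. The Cartier divisor $\wt B_2|_{\wt B_1}$ is generically reduced, hence reduced. So the two functions $g_1^{1/r},g_2^{1/r}$ cut out a smooth curve scheme-theoretically. Therefore $\wt X$ is smooth at $\tilde x$, and these functions are part of a coordinate system. This proves the claim.

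Take an equivariant log resolution $\wt Y\rightarrow(\wt X,\wt D)$ which is an isomorphism over the simple normal crossing locus \cite{BM}. Make it $G$-normal by blowing up the triple, and then the double, intersections of components in the same orbit. The components of $\wt D$ through a point of $\psi^{-1}(T)$ have distinct images in $X$. So $\wt Y\rightarrow\wt X$ remains an isomorphism near $\psi^{-1}(T)$.

Write the pull-back of $K_X+\sum(1-b_i)B_i$ as $K_{\wt Y}+\sum(1-\tilde b_k)E_k$. Then
$$\tilde b_k=\alpha_k+\sum_i\beta_{ki}b_i,$$
where the coefficients are nonnegative rational numbers, not all zero. Moreover $\beta_{ki}=0$ unless $E_k$ maps into $B_i$. By the McKay correspondence,
$$F_X(b)=Ell_{orb}(\wt Y,G;\tilde b)$$
for positive rational $b$, and hence identically.

In (\ref{orb}), expand $\prod_k\eta_k=\sum_J\prod_{k\in J}(\eta_k-1)$. If $V\not\subset E_k$, then $\eta_k-1$ is divisible by the class of $E_k$. So the term indexed by $J$ vanishes unless the $E_k$ with $k\in J$ have a common point. For each remaining $J$ choose such a point, and let $x$ be its image in $X$.

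If $x\notin T$, then $x$ lies on at most one component $B_i$. The $\tilde b_k$ with $k\in J$ then depend on $b_i$ alone, and they are positive when $b_i>0$. We put the term into $F_i$, or into $F_0$ if it is constant. If $x\in T$, then the $E_k$ with $k\in J$ are proper transforms of components of $\wt D$. Each $\tilde b_k$ is then either $r$ or one of the $b_i$, and we put the term into $F_0$.
\end{proof}

Let $\delta=\sum\delta_iB_i$ be a $\Q$-divisor, and write $\delta(E)=\ord_E\delta$. We call $\delta$ a \emph{perturbation for $Y$} if $\delta(E)\neq0$ for every component $E$ of $B_Y$ with $a(E)\leq0$. For example, $B$ itself is one.

\begin{lem}\label{direction}
Let $X$ be a non-resonant model, $Y\rightarrow X$ a log resolution, and $\delta$ a perturbation for $Y$. Then
$$Ell(X/Z):=\CT\, Ell(Y;a+\varepsilon\delta)$$
depends on neither $Y$ nor $\delta$. If $X$ is a log resolution, it equals $Ell(X;a)$.
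\end{lem}
\begin{proof}
We have $\delta_i\neq0$ whenever $a_i<0$. So for small $\varepsilon\neq0$, all the functions below are holomorphic at the indicated points, and
$$Ell(Y;a+\varepsilon\delta)=F_X(a+\varepsilon\delta)=F_0(a+\varepsilon\delta)+\sum_iF_i(a_i+\varepsilon\delta_i).$$
The constant term is $F_0(a)+\sum_i\CT F_i(a_i+\varepsilon)$. Indeed, rescaling the variable does not change the constant term of a Laurent series, and if $\delta_i=0$ then $F_i$ is holomorphic at $a_i>0$. For the last statement take $Y=X$.
\end{proof}

\section{Birational Invariance of the Singular Elliptic Genus}
\begin{thm}\label{main}
Let $X$ be a non-resonant semipolarized model of the threefold pair $(Z,\Delta)$. Then $Ell(X/Z)=Ell(Z,\Delta)$. In particular, the Borisov--Libgober formula (\ref{BL}) has the same value on all non-resonant semipolarized log resolutions.
\end{thm}
\begin{proof}
Suppose first that $X$ is minimal. By Lemma \ref{positive} we have $\Sigma=\emptyset$, so $w$ is the order function of the divisor $\delta=-A+f^*P$ on $X$. The same lemma shows that $\delta$ is a perturbation for every $Y$. The theorem then follows from Lemma \ref{direction} and Definition \ref{Def}.

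Now suppose that $A$ is not $f$-nef. Since the minimal model program terminates, it suffices to find one step $X\dashrightarrow X'$ of it such that $X'$ is semipolarized and $Ell(X/Z)=Ell(X'/Z)$. Such an $X'$ is automatically non-resonant, because no divisor is extracted.

STEP $1$: The choice of the ray. Let $N=\sum c_iB_i$ be as in Definition \ref{semi}. By the cone theorem \cite[3.25, 3.35]{KM}, the cone $\overline{NE}(X/Z)$ is generated by its $A$-nonnegative part and by curves $C_l$ which span extremal rays and satisfy $0<-A\cdot C_l\leq6$. The ratios
$$\frac{N\cdot C_l}{-A\cdot C_l}$$
are nonnegative rational numbers with bounded denominators. So they attain a minimum $\mu$, at a curve $C$ say. The divisor $N'=N+\mu A$ is $f$-nef and $N'\cdot C=0$. Its coefficients $c_i+\mu a_i$ are negative whenever $a_i<0$.

Let $X\dashrightarrow X'$ be the divisorial contraction or flip of the ray of $C$. A $\Q$-divisor of degree zero on $C$ is pulled back from the base of the contraction. Hence it and its transform on $X'$ have the same pull-back to a common log resolution $Y$. Applied to $N'$, this shows that $X'$ is semipolarized.

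STEP $2$: Some $B_i\cdot C$ is negative. Assume that all $B_i\cdot C\geq0$. A contracted divisor would be a component of $B$ and negative on $C$, so $X\dashrightarrow X'$ is a flip.

Suppose that two components $B_i$ and $B_j$ are positive on $C$. Their transforms are negative on a flipped curve $C'$, so both contain it. Thus $C'$ is a stratum of $B_{X'}$, and it is the center of a divisor $E$ with $\nu_{X'}(E)=0$. But a flip strictly increases the log discrepancy of every divisor centered in the flipped locus \cite[3.38]{KM}. This gives $\nu_X(E)<0$, which is impossible.

Since $A\cdot C<0$, there is therefore exactly one $i$ with $B_i\cdot C\neq0$, and it has $a_i<0$. Then $N'\cdot C=(c_i+\mu a_i)B_i\cdot C\neq0$, contrary to Step $1$.

STEP $3$: A common perturbation. Consider the hyperplane
$$\mathcal{H}=\{\delta\in\Q^n:\ \textstyle\sum\delta_i\,B_i\cdot C=0\}.$$
Let $E$ be a component of $B_Y$ with $a(E)\leq0$. We claim that the linear form $\delta\mapsto\delta(E)$ is not identically zero on $\mathcal H$. Otherwise $\ord_EB_i=\lambda\, B_i\cdot C$ for all $i$, with $\lambda\neq0$ because $\ord_EB>0$. By (\ref{disc}),
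$$\lambda\,A\cdot C=a(E)-\nu_X(E)\leq0,$$
so $\lambda>0$. But then all $B_i\cdot C\geq0$, contrary to Step $2$.

There are finitely many such $E$, so a general $\delta\in\mathcal H$ is a perturbation for $Y$. Its transform on $X'$ has the same pull-back to $Y$. Applying Lemma \ref{direction} to both models gives
$$Ell(X/Z)=\CT\, Ell(Y;a+\varepsilon\delta)=Ell(X'/Z).$$
This completes the proof.
\end{proof}

Together with Remark \ref{examples}, this gives the following.

\begin{cor}\label{factorial}
Let $Z$ be a $\Q$-factorial normal projective threefold, and let $\Delta$ be any $\Q$-divisor. Then formula (\ref{BL}) equals $Ell(Z,\Delta)$ on every projective log resolution on which no discrepancy is $-1$.
\end{cor}

\section{Comparison With Other Invariants}
\subsection{Normal surfaces}
Let $Z_0$ be a normal surface with a $\Q$-divisor $\Delta_0$. The intersection form on the exceptional curves of a resolution is negative definite. Hence every divisor on $Z_0$ has a pull-back, and every log resolution satisfies condition (1) of Remark \ref{examples}. So Theorem \ref{main} applies to the products of these resolutions with $\Proj^1$. Formula (\ref{BL}) is multiplicative, and the elliptic genus of $\Proj^1$ is not identically zero. We recover the conclusion of \cite{W1} that (\ref{BL}) is the same on all non-resonant log resolutions of $(Z_0,\Delta_0)$.

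\begin{rmk}\rm
Definition \ref{Def} uses the map to $Z$, and for general pairs this is unavoidable. Veys \cite[Example 3.4]{VPV} found two non-resonant pairs on $\Proj^2$, related by blow-ups and blow-downs, for which (\ref{euler}) equals $0$ and $-3$. So no extension of (\ref{BL}) to all smooth pairs is invariant under all blow-ups, even for surfaces. The blow-up invariance asserted in \cite{W1} must therefore be read with some restriction on the pairs. We have not used it.
\end{rmk}

\subsection{Comparison with Veys' stringy invariants}
As $\tau\to i\infty$, formula (\ref{BL}) becomes Batyrev's expression for $E_{str}(u,1)$, up to a normalizing factor \cite{BLSing}. As $z\to0$ it becomes his expression (\ref{euler}) for the stringy Euler number. So for these two invariants, Corollary \ref{factorial} answers Question (I) of \cite{VZeta} positively for projective resolutions of $\Q$-factorial threefolds.

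We can also identify the common value. Let $Z$ be $\Q$-Gorenstein with $\Delta=0$ and $\Sigma=\emptyset$. Then $a+\varepsilon w=\nu+s(a-\nu)$ with $s=1-\varepsilon$. With these numbers, the sum in (\ref{euler}) is Veys' stringy zeta function \cite[0.5]{VZeta}. The operator $\CT$ is an integral over a small circle, so it commutes with $z\to0$. Hence Batyrev's expression for the stringy Euler number, on any non-resonant semipolarized log resolution, is the constant term of Veys' zeta function at $s=1$.

\subsection{Comparison with the orbifold elliptic genus}
Step $2$ above excludes one kind of extremal ray: a flipping ray on which a single component of $B$ is positive and all others vanish. Such a flip can really change the genus.

\begin{thm}\label{counter}
There is a normal projective threefold $Z$, with one singular point and $K_Z$ Cartier, which has the following properties.
\begin{enumerate}
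\item $Z$ has two models $X^+$ and $X^-$, each with a single exceptional divisor, of discrepancy $-2$. The model $X^+$ is a semipolarized log resolution, and $X^-$ has only transversal $A_1$ singularities. They satisfy
$$\lim_{z\to0}\big(Ell(X^-/Z)-Ell(X^+/Z)\big)=-4.$$
\item There are a finite Galois cover $\wt Z\rightarrow Z$ with group $G=(\Z/2)^2$ and ramification divisor $\wt\Delta$, and a non-resonant $G$-normal log resolution $\wt X$ of $(\wt Z,\wt\Delta)$, such that
$$Ell_{orb}(\wt X,G;a)\neq Ell(X^+;a).$$
\end{enumerate}
\end{thm}
\begin{proof}
STEP $1$: The flip. Let $Q=\Proj^1\times\Proj^1$, with diagonal $\Gamma$. Let $V_0$ be the projective cone over $Q$ embedded by $\OO(1,2)$, and let $S_0\subset V_0$ be the cone over $\Gamma$. Since $K_Q+2\Gamma\sim0$, we have $\OO(K_{V_0}+2S_0)\cong\OO_{V_0}(-1)$.

Blowing up the vertex gives a smooth toric threefold, whose exceptional divisor $E\cong Q$ has normal bundle $\OO(-1,-2)$. The proper transform of $S_0$ is a Hirzebruch surface $\mathbb{F}_3$, and it meets $E$ transversally along $\Gamma$. Contracting $E$ along its two rulings gives the two small projective toric modifications $X_0^\pm\rightarrow V_0$.

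The ruling of normal degree $-1$ gives a smooth threefold $X_0^+$. On it the transform $S$ of $S_0$ is smooth and contains the exceptional curve. The ruling of normal degree $-2$ gives $X_0^-$. Along the exceptional curve it is locally $\C\times(\C^2/{\pm1})$, and $S$ is the image of $\C\times(\text{line})$. Both pairs $(X_0^\pm,S)$ are $\Q$-factorial and dlt. The log discrepancy of $E$ with respect to $K+(1-b)S$ is
\begin{align}\label{bE}
b(E)=1+b\ \text{ on }X_0^+,\qquad b(E)=\tfrac12(1+b)\ \text{ on }X_0^-.
\end{align}

STEP $2$: Making $S$ exceptional. Fix a large $m$, so that in particular $\mathcal{I}_{S_0}(m-2)$ is globally generated. Let $V\rightarrow V_0$ be the double cover branched along a general member of $|\OO(2m)|$, and let $S_V$ be the preimage of $S_0$. Both $V$ and $S_V$ are smooth away from the two points over the vertex. The class $K_V+2S_V$ is the pull-back of $\OO(m-1)$.

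Let $M\subset V$ be the preimage of a general member of $|\OO(m-1)|$. Let $\beta:V'\rightarrow V$ be the blow-up of the smooth curve $M\cap S_V$. The proper transforms $M'$ and $S'$ are disjoint, and
$$K_{V'}+2S'\sim M'.$$
The system $|M'|$ contains the divisors $S'+\beta^*(R+H)$. Here $S_V+R$ is pulled back from a hypersurface of degree $m-2$ containing $S_0$, and $H$ is pulled back from a hyperplane. These divisors have no common point outside $S'$, so $|M'|$ is base point free. They also show that $M'$ is positive on every curve which is neither contained in $S'$ nor contracted by $\beta$. On the curves contracted by $\beta$ it has degree $1$.

Hence the Stein factorization $V'\rightarrow Z$ of the map given by $|M'|$ contracts $S'$ to a point, and is an isomorphism elsewhere. The threefold $Z$ is smooth outside this point, $K_Z$ is Cartier, and $S'$ has discrepancy $-2$.

Let $X^\pm=V'\times_{V_0}X_0^\pm$. These are models of $Z$ whose only exceptional divisor is $S$, with $a(S)=-1$, and $X^+$ is a log resolution. On $X^+$, adjunction gives $-S|_S\sim K_S$. This is the pull-back of $K_{\mathbb F_3}\otimes\OO(m)$ under a finite map, so it is ample for large $m$. Thus $X^+$ is semipolarized.

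STEP $3$: The Euler numbers. Let $Y$ be the blow-up of the two singular points of $V'$. It is a common log resolution of $X^\pm$. In the limit (\ref{euler}), the functions $F_{X^+}(b)$ and $F_{X^-}(b)$ differ only in the strata lying in the two copies of $E$. Each copy contributes
$$\frac{1}{b(E)}\Big(e(Q\setminus\Gamma)+\frac{e(\Gamma)}{b}\Big)=\frac{2(1+b)}{b\cdot b(E)}.$$
By (\ref{bE}), this is $2/b$ for $X^+$ and $4/b$ for $X^-$. So $F_{X^-}(b)-F_{X^+}(b)\to4/b$ as $z\to0$, uniformly on a small circle around $b=-1$. Taking constant terms at $b=-1$ proves (1).

STEP $4$: The cover. On $X^-$ the divisor $2S$ is Cartier. Choose a Cartier divisor $L$ with $2L-2S$ very ample, and general $H_1,H_2\in|2L-2S|$. Let $g_j$ be a rational function with divisor $H_j+2S-2L$. Let $\wt X$ be the normalization of $X^-$ in the field generated by $\sqrt{g_1}$ and $\sqrt{g_2}$.

Over the smooth locus of $X^-$, this is a smooth cover branched along $H_1+H_2$. A singular point of $X^-$ is missed by one of the $H_j$, say $H_1$. Near it, $\sqrt{g_1}$ defines the cover $\C\times\C^2\rightarrow\C\times(\C^2/{\pm1})$. The second root is then either \'etale or the square root of a coordinate along the singular curve. So $\wt X$ is smooth, and the reduced preimages $\wt S,\wt H_1,\wt H_2$ are smooth invariant divisors with normal crossings.

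Let $\wt X\rightarrow\wt Z\rightarrow Z$ be the Stein factorization. Then $\wt X$ is a $G$-normal log resolution of $(\wt Z,\wt\Delta)$. The log discrepancies of $\wt S,\wt H_1,\wt H_2$ are $-1,2,2$. By Section \ref{mckay},
$$Ell_{orb}\big(\wt X,G;(b,2,2)\big)=F_{X^-}(b)$$
for positive rational $b$, and hence identically. The left side is holomorphic at $b=-1$, so its value there is $Ell(X^-/Z)$. Now (2) follows from (1).
\end{proof}

\begin{rmk}\rm
The smooth resolution $Y$ of $X^-$ is resonant, since $a(E)=0$. So Theorem \ref{counter} does not give two non-resonant \emph{log resolutions} of one threefold with different elliptic genera. It does show that any proof of Corollary \ref{factorial} without $\Q$-factoriality would have to distinguish manifolds from orbifolds.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{B} V. Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. 1 (1999).
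\bibitem{BM} E. Bierstone and P. Milman, \emph{Resolution except for minimal singularities I}, Adv. Math. 231 (2012).
\bibitem{BLSing} L. Borisov and A. Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003).
\bibitem{BL} L. Borisov and A. Libgober, \emph{McKay correspondence for elliptic genera}, Ann. of Math. 161 (2005).
\bibitem{dFKX} T. de Fernex, J. Koll\'ar and C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).
\bibitem{K} J. Koll\'ar, \emph{Singularities of the Minimal Model Program}, Cambridge University Press, 2013.
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.
\bibitem{Sh} V. V. Shokurov, \emph{3-fold log models}, J. Math. Sci. 81 (1996).
\bibitem{VZeta} W. Veys, \emph{Stringy zeta functions for $\Q$-Gorenstein varieties}, Duke Math. J. 120 (2003).
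\bibitem{VSurf} W. Veys, \emph{Stringy invariants of normal surfaces}, J. Algebraic Geom. 13 (2004).
\bibitem{VPV} W. Veys, \emph{On motivic principal value integrals}, arXiv:math/0604167.
\bibitem{W1} R. Waelder, \emph{Singular elliptic genus of normal surfaces}, arXiv:0711.4453.
\bibitem{W2} R. Waelder, \emph{Singular McKay correspondence for normal surfaces}, arXiv:0810.3634.
\bibitem{CLW} C.-L. Wang, \emph{$K$-equivalence in birational geometry and characterizations of complex elliptic genera}, J. Algebraic Geom. 12 (2003).
\end{thebibliography}

\end{document}
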